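\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\sH}{\mathfrak H}
\newcommand{\sD}{\mathfrak D}
\newcommand{\sK}{\mathfrak K}
\newcommand{\sL}{\mathfrak L}
\newcommand{\sM}{\mathfrak M}
\newcommand{\sN}{\mathfrak N}
\newcommand{\sX}{\mathfrak X}
\newcommand{\sY}{\mathfrak Y}
\newcommand{\sfi}{\mathsf i}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Antitonicity with arbitrary inertia]
{Antitonicity of the inverse for selfadjoint relations with arbitrary inertia}
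\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1\le H_2$ be selfadjoint operators or relations which are bounded
from below. When $H_1$ has finite negative inertia, inversion is known to
reverse this inequality exactly when the negative inertia numbers agree.
Here all conditions on inertia, spectral gaps, and separability are removed:
the number of negative squares of $H_1^{-1}-H_2^{-1}$, in the sense of forms,
is the dimension of the intersection of the negative spectral subspace of
$H_1$ with the orthogonal complement of that of $H_2$. Corresponding results
are obtained for $-H_j^{-1}$, for Moore-Penrose inverses, for pairs which are
not ordered, and for relations which are not semibounded. In the last case the
intersection criterion needs a regularity condition: it fails for every
extension of the usual ordering which is invariant under shifts and unitary
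equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Inversion reverses inequalities between positive definite matrices, but not
always between indefinite ones. Conditions under which
\[
 H_1\le H_2\quad\Rightarrow\quad H_2^{-1}\le H_1^{-1}
\]
have been given for matrices \cite{BNS}, for boundedly invertible operators
\cite{HN,S}, and for selfadjoint relations (multivalued operators)
\cite{BHSW}. Let $E_j(\cdot)$ be the spectral measure of $H_j$, $j=1,2$, and put
\[
 P_j=E_j((-\infty,0)),\quad \wt P_j=E_j((-\infty,0]),\quad
 \sfi_j^-=\dim\ran P_j,\quad \sfi_j^0=\dim\ker H_j.
\]
The starting point of this paper is the following result of Behrndt, Hassi,
de~Snoo, and Wietsma \cite[Theorems 3.2 and 3.4]{BHSW}.

\begin{theorem}\label{old}
Let $H_1\le H_2$ be selfadjoint relations in a separable Hilbert space which
are bounded from below.
\begin{itemize}
\item[(i)] If $\sfi_1^-<\infty$, then $H_2^{-1}\le H_1^{-1}$ if and only if
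$\sfi_1^-=\sfi_2^-$.
\item[(ii)] If $\sfi_1^-+\sfi_1^0<\infty$ and both ranges are closed, then
$-H_1^{-1}\le -H_2^{-1}$ if and only if $\sfi_1^-+\sfi_1^0=\sfi_2^-+\sfi_2^0$.
\end{itemize}
\end{theorem}

Without the finiteness conditions two difficulties arise. The inertia numbers
no longer decide the question, as is seen from $H_1=\diag(-I,-I,I)$ and
$H_2=\diag(-I,I,I)$ with infinite-dimensional blocks. Moreover, the inverses
need not be semibounded. To deal with the second point, write
\[
 H[u]=\int_{(-\infty,\infty]}s\,d(E(s)u,u)
\]
whenever this integral exists in $[-\infty,\infty]$; here $E(\{\infty\})$
projects onto the multivalued part of $H$. The notation $H_1\preceq H_2$ means
that $H_1[u]\le H_2[u]$ whenever both sides exist, and $\kappa(H_1,H_2)$ is the
supremum of the dimensions of the subspaces on which $H_2[u]<H_1[u]$ for all
$u\ne0$. For relations which are bounded from below $\preceq$ is the usual
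ordering. For bounded operators $\kappa(H_1,H_2)$ is the negative inertia of
$H_2-H_1$.

\begin{theorem}\label{intro1}
Let $H_1\le H_2$ be selfadjoint relations in a Hilbert space which are bounded
from below. Then
\begin{align*}
 \kappa(H_2^{-1},H_1^{-1})&=\dim(\ran P_1\cap\ker P_2),\\
 \kappa(-H_1^{-1},-H_2^{-1})&=\dim(\ran\wt P_1\cap\ker\wt P_2).
\end{align*}
In particular, $H_2^{-1}\preceq H_1^{-1}$ if and only if
$\ran P_1\cap\ker P_2=\{0\}$, and $-H_1^{-1}\preceq-H_2^{-1}$ if and only if
$\ran\wt P_1\cap\ker\wt P_2=\{0\}$.
\end{theorem}

The point $0$ may lie in the essential spectrum of both relations, and nothing
is assumed about their difference. In the situation of Theorem~\ref{old} the
two dimensions are $\sfi_1^--\sfi_2^-$ and
$(\sfi_1^-+\sfi_1^0)-(\sfi_2^-+\sfi_2^0)$, respectively.

It is natural to ask whether semiboundedness can be dropped as well. For the
intersection criterion the answer is negative, for any extension of the ordering
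which is invariant under shifts and unitary equivalence; see
Proposition~\ref{nogo}. However, the criterion remains valid for
\textit{regular} pairs $(H_1,H_2)$; see Definition~\ref{defreg}. A pair is
regular, for instance, if $H_1$ is bounded from below, if $H_2$ is a bounded
perturbation of an arbitrary selfadjoint operator $H_1$, or if $P_1$ and $P_2$
commute. When regularity is regarded as part of the ordering, there is a
symmetric statement for all selfadjoint relations.

\begin{theorem}\label{intro2}
Let $H_1$ and $H_2$ be selfadjoint relations in a Hilbert space. Then any two
of the following statements imply the third:
\begin{itemize}
\item[(a)] $H_1\preceq H_2$ and the pair $(H_1,H_2)$ is regular;
\item[(b)] $H_2^{-1}\preceq H_1^{-1}$ and the pair $(H_2^{-1},H_1^{-1})$ is regular;
\item[(c)] $\|P_1-P_2\|<1$.
\end{itemize}
\end{theorem}

The assumption that $H_1$ and $H_2$ are ordered can also be omitted.

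\begin{theorem}\label{intro3}
Let $H_1$ and $H_2$ be selfadjoint relations such that $(H_1,H_2)$ and
$(H_2^{-1},H_1^{-1})$ are regular; this holds, for instance, if $H_1$ and
$H_2^{-1}$ are bounded from below. Then
\[
 \kappa(H_2^{-1},H_1^{-1})+\dim(\ran P_2\cap\ker P_1)
 =\kappa(H_1,H_2)+\dim(\ran P_1\cap\ker P_2).
\]
\end{theorem}

Some special cases and ingredients are known. For bounded and boundedly
invertible operators antitonicity is a question about contractions in Kre\u{\i}n
spaces \cite{HN}. In that case the criterion in Theorem~\ref{intro1} amounts to
the classical description of bicontractions by maximal negative subspaces; cf.\
\cite{AI}. The regrouping of positive and negative parts in
Section~\ref{secreg} is the idea of the Potapov-Ginzburg transform from that
theory. For finite inertia, formulas of the type in Theorem~\ref{intro3} are
known; cf.\ \cite{BH,BCLS}. If $P_1,P_2$ is a Fredholm pair, the difference of
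the two dimensions in Theorem~\ref{intro3} is its index \cite{ASS}. For form
compact perturbations this index is computed by the Birman-Schwinger principle,
which Pushnitski \cite{P} extended to the essential spectrum under a limiting
absorption hypothesis. Recently Fongi and Gonzalez \cite[Section~4]{FG} treated
Moore-Penrose inverses of bounded operators with closed ranges and arbitrary
inertia. Their criterion assumes that the positive spectral subspace of each
operator is orthogonal to the negative spectral subspace of the other. These
assumptions are removed in Section~\ref{secmp}.

Section~2 contains the facts on forms, orderings, and regular pairs which are
needed later. The main results are proved in Section~3. The proofs rest on a
duality argument for forms and do not use Theorem~\ref{old}. Section~4 is
devoted to an example which shows the limits of these results.

\section{Ordering and relative inertia of selfadjoint relations}

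Throughout, $\sH$ is a complex Hilbert space, not necessarily separable.
Dimensions take values in $\{0,1,2,\dots,\infty\}$, and $0\cdot\infty=0$.

\subsection{Selfadjoint relations and their forms}
A selfadjoint relation $H$ in $\sH$ is the orthogonal sum of a selfadjoint
operator $H_s$ in $(\mul H)^\perp$ and the relation $\{0\}\times\mul H$; see
\cite[Section~2]{BHSW}. The spectral measure of $H_s$ is extended to
$(-\infty,\infty]$ by letting $E(\{\infty\})$ be the orthogonal projection onto
$\mul H$. The spectral measures of $\pm H^{-1}$ are the images of $E$ under
$s\mapsto\pm1/s$, where $0$ and $\infty$ are interchanged. For $u\in\sH$ define
\[
 H_+[u]=\int_{(0,\infty]}s\,d(E(s)u,u),\qquad
 H_-[u]=\int_{(-\infty,0)}|s|\,d(E(s)u,u),
\]
and let $\sD_\pm(H)=\{u:H_\pm[u]<\infty\}$. Then $H[u]=H_+[u]-H_-[u]$
\textit{exists} unless both terms are infinite. The relation $|H|$ has operator
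part $|H_s|$ and multivalued part $\mul H$.

If $A$ is a nonnegative selfadjoint relation, then $\sH_A=\{u:A[u]<\infty\}$ is
a Hilbert space with the norm $\|u\|_A^2=\|u\|^2+A[u]$. If $A[u]$ and
$A^{-1}[h]$ are finite, then $u\perp\mul A$ and $h\perp\ker A$, and the spectral
theorem gives
\begin{equation}\label{cs}
 |(u,h)|^2\le A[u]\,A^{-1}[h].
\end{equation}
Consequently,
\begin{equation}\label{young}
 2\RE(u,h)\le A[u]+A^{-1}[h],\qquad u,h\in\sH.
\end{equation}
For $\varepsilon>0$ the vector $\xi=(A+\varepsilon)^{-1}h$ belongs to $\sH_A$.
By the spectral theorem and monotone convergence,
\begin{equation}\label{approx}
 2\RE(\xi,h)-A[\xi]\ge((A+\varepsilon)^{-1}h,h)\uparrow A^{-1}[h]
 \quad\text{as }\varepsilon\downarrow0.
\end{equation}

\subsection{Ordering of selfadjoint relations}

\begin{definition}\label{defkappa}
For selfadjoint relations $H_1,H_2$ in $\sH$, the number $\kappa(H_1,H_2)$ is
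the supremum of $\dim\sL$ over all finite-dimensional subspaces $\sL$ such that,
for each nontrivial $u\in\sL$, both $H_1[u]$ and $H_2[u]$ exist and
$H_2[u]<H_1[u]$. If $\kappa(H_1,H_2)=0$, one writes $H_1\preceq H_2$.
\end{definition}

If $H_1$ and $H_2$ are bounded from below, then $H_j[u]$ always exists, and
$H_1\preceq H_2$ is the usual inequality $H_1\le H_2$; see
\cite[Proposition~2.1]{BHSW}. Clearly $\kappa$ is invariant under simultaneous
unitary equivalence. It is also invariant under simultaneous real shifts, since
$(H+c)[u]=H[u]+c\|u\|^2$, where both sides exist for the same $u$. On the set of
all selfadjoint relations $\preceq$ is not transitive;
Proposition~\ref{nogo} shows that this cannot be avoided.

The pair $(H_1,H_2)$ is called \textit{transversal} if
\[
 \sD_+(H_2)+\sD_-(H_1)=\sH .
\]
This holds if $H_1$ is bounded from below, since then $\sD_-(H_1)=\sH$. It also
holds if $H_2$ is an operator which is bounded from above, and in the following
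situation.

\begin{lemma}\label{bdd}
Let $H_1$ be a selfadjoint operator and let $H_2=H_1+V$, where $V\ge0$ is
bounded. Then $H_1\preceq H_2$. The pair $(H_1,H_2)$ is transversal for every
bounded selfadjoint $V$.
\end{lemma}

\begin{proof}
Let $V$ be bounded and selfadjoint. The first step is the well-known estimate of
Davis and Kahan \cite{DK}. For $0<r<N$ put $\Pi_2=E_2((r,N])$ and
$\Pi_1=E_1([-N,0])$. Differentiation of $e^{-tH_2}\Pi_2\Pi_1e^{tH_1}$ shows that
\[
 \Pi_2\Pi_1=\int_0^\infty e^{-tH_2}\Pi_2V\Pi_1e^{tH_1}\,dt .
\]
Letting $N\to\infty$ gives $\|E_2((r,\infty))\wt P_1\|\le\|V\|/r$. Hence, for
$u\in\ran\wt P_1$,
\[
 (H_2)_+[u]=\int_0^\infty\|E_2((r,\infty))u\|^2\,dr<\infty .
\]
As $\dom H_1=\dom H_2$, the Heinz inequality \cite{H} gives
$\dom|H_1|^{1/2}=\dom|H_2|^{1/2}$, with equivalent graph norms. Therefore
\[
 \sD_+(H_1)=\dom|H_1|^{1/2}+\ran\wt P_1\subset\sD_+(H_2),
\]
and equality holds by symmetry. Thus $\sD_+(H_2)$ and $\sD_-(H_1)$ have sum
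$\sH$ and intersection $\dom|H_1|^{1/2}$. The identity $H_2[u]=H_1[u]+(Vu,u)$
extends by continuity from $\dom H_1$ to this intersection. Any $u$ with
$H_2[u]<H_1[u]$ lies in the intersection, so no such $u$ exists if $V\ge0$.
\end{proof}

\subsection{Signed relations and relative inertia}
The different inverses can be treated together by recording which sign is
attached to the kernel.

A \textit{signed relation} $T=\{A,P\}$ consists of a nonnegative selfadjoint
relation $A$ and an orthogonal projection $P$ commuting with $(A+1)^{-1}$. Put
\[
 T_+[u]=A[(I-P)u],\qquad T_-[u]=A[Pu],\qquad T^{-1}=\{A^{-1},P\}.
\]
Then $T[u]$, $\sD_\pm(T)$, $\kappa$, $\preceq$, and transversality are defined
as above. A selfadjoint relation $H_j$ is identified with $\{|H_j|,P_j\}$; this
is consistent with taking inverses. The signed relation
$\wt H_j=\{|H_j|,\wt P_j\}$ satisfies $(\wt H_j)_\pm=(H_j)_\pm$, whereas
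$(\wt H_j^{-1})_\pm=(-H_j^{-1})_\mp$. Hence
\begin{equation}\label{tilde}
 \kappa(\wt H_1,\wt H_2)=\kappa(H_1,H_2),\qquad
 \kappa(\wt H_2^{-1},\wt H_1^{-1})=\kappa(-H_1^{-1},-H_2^{-1}).
\end{equation}

Now let $T_j=\{A_j,P_j\}$, $j=1,2$, be arbitrary signed relations and let
$Q_j=I-P_j$. The \textit{relative inertia} of the pair $(T_1,T_2)$ is
\[
 \nu(T_1,T_2)=\dim(\ran P_1\cap\ker P_2),
\]
and $(T_2^{-1},T_1^{-1})$ is called the \textit{inverse pair}. The pair
$(T_1,T_2)$ is \textit{nondegenerate} if
\begin{align*}
 \ran P_2\cap\ker P_1\cap\ker A_1\cap\ker A_2&=\{0\},\\
 \ran P_1\cap\ker P_2\cap\mul A_1\cap\mul A_2&=\{0\}.
\end{align*}
In this case the inverse pair is nondegenerate, too. For selfadjoint relations
$H_1,H_2$ the pairs $(H_1,H_2)$, $(\wt H_1,\wt H_2)$, and $(\wt H_1,H_2)$ are
always nondegenerate.

\begin{lemma}\label{lower}
For a nondegenerate pair,
\[
 \nu(T_2,T_1)\le\kappa(T_1,T_2)\quad\text{and}\quad
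 \nu(T_1,T_2)\le\kappa(T_2^{-1},T_1^{-1}).
\]
\end{lemma}

\begin{proof}
For nontrivial $k\in\ran P_2\cap\ker P_1$ one has
$T_2[k]=-A_2[k]<A_1[k]=T_1[k]$, because $A_1[k]$ and $A_2[k]$ do not both
vanish. The second inequality is the first one for the inverse pair.
\end{proof}

\subsection{Regular pairs}\label{secreg}
Note that $\ran P_2\subset\sD_+(T_2)$ and $\ker P_1\subset\sD_-(T_1)$.

\begin{definition}\label{defreg}
The pair $(T_1,T_2)$ is \textit{regular} if
\[
 \sM:=\clos(\ran P_2+\ker P_1)\subset\sD_+(T_2)+\sD_-(T_1).
\]
\end{definition}

Every transversal pair is regular, and so is every pair for which
$\ran P_2+\ker P_1$ is closed. In particular, if $\|P_1-P_2\|<1$, then $P_2+Q_1$
and $P_1+Q_2$ are surjective, so that the pair and its inverse pair are both
regular.

The following notation will be used in the rest of the paper. Let
\[
 \sX=\ker P_2\times\ran P_1,\qquad \sY=\ker P_1\times\ran P_2 .
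\]
Let $F$ be the orthogonal sum of the parts of $A_2$ in $\ker P_2$ and of $A_1$
in $\ran P_1$. Let $G$ be the orthogonal sum of the parts of $A_1$ in $\ker P_1$
and of $A_2$ in $\ran P_2$. These are nonnegative selfadjoint relations in $\sX$
and $\sY$, respectively. Define
\begin{alignat*}{2}
 Su&=\{Q_2u,P_1u\},&\qquad S'h&=\{Q_2h,-P_1h\},\\
 Ru&=\{Q_1u,P_2u\},&\qquad R'h&=\{Q_1h,-P_2h\}.
\end{alignat*}
Since $Q_2-P_1=Q_1-P_2$, one has
\begin{equation}\label{pairing}
 (Su,S'h)=(Ru,R'h),\qquad u,h\in\sH .
\end{equation}
Furthermore, $F[Su]=(T_2)_+[u]+(T_1)_-[u]$ and $G[Ru]=(T_1)_+[u]+(T_2)_-[u]$,
and similarly for the inverses. Therefore
\begin{align}
 T_2[u]<T_1[u]\quad&\Leftrightarrow\quad F[Su]<G[Ru],\label{eq1}\\
 T_1^{-1}[h]<T_2^{-1}[h]\quad&\Leftrightarrow\quad G^{-1}[R'h]<F^{-1}[S'h],\label{eq2}
\end{align}
where the statements on the left include the existence of both terms. For the
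inverse pair the roles of $S$ and $F$ are taken by $R$ and $G^{-1}$; note that
$G^{-1}[Rh]=G^{-1}[R'h]$. Finally, let
\[
 \sD=\sD_+(T_2)\cap\sD_-(T_1)=\{u\in\sH:Su\in\sX_F\},
\]
and define the \textit{defect} $\delta(T_1,T_2)$ as the codimension of the
closure of $S\sD$ in the Hilbert space $\sX_F$.

\begin{lemma}\label{corr}
Let $(T_1,T_2)$ be regular. Then there is a constant $C$ such that the following
statements hold:
\begin{itemize}
\item[(i)] each $w\in\sM$ can be written as $w=w'+w''$ with
\[
 \|w'\|^2+A_2[Q_2w']+\|w''\|^2+A_1[P_1w'']\le C\|w\|^2;
\]
\item[(ii)] for each $\xi\in\sX_F\cap\clos\ran S$ and each $v\in\sH$ there is
$u\in\sD$ with
\[
 \|u-v\|+\|Su-\xi\|_F\le C\|Sv-\xi\|;
\]
\item[(iii)] $\delta(T_1,T_2)\le\nu(T_1,T_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The left-hand side is the square of a Hilbert space norm on
$\sD_+(T_2)\times\sD_-(T_1)$. The pairs $\{w',w''\}$ with $w'+w''\in\sM$ form a
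closed subspace, which addition maps continuously onto $\sM$. Now apply the open
mapping theorem.

(ii) Write $\xi=\{x,y\}$ and put
\[
 w=(x+P_2v)-(y+Q_1v)=(x-Q_2v)-(y-P_1v).
\]
The second expression gives $\|w\|\le\sqrt2\,\|Sv-\xi\|$. Since
$\xi\in\clos\ran S$, the vector $x-y$ is a limit of vectors
$Q_2v_n-P_1v_n=Q_1v_n-P_2v_n\in\sM$. Hence $w\in\sM$. Decompose $w$ as in (i) and
define
\[
 u=x+P_2v-w'=y+Q_1v+w''.
\]
Then $Su-\xi=\{-Q_2w',P_1w''\}$ and $u-v=(x-Q_2v)-w'$. Thus $u\in\sD$, and the
estimate follows from (i) after enlarging $C$.

(iii) By (ii) the closure of $S\sD$ in $\sX_F$ contains $\sX_F\cap\clos\ran S$.
The codimension of this subspace in $\sX_F$ is at most $\dim\ker S^*$. Since
$S^*\{x,y\}=x+y$, this dimension equals $\nu(T_1,T_2)$.
\end{proof}

\section{Antitonicity for selfadjoint relations}

All results of this section are derived from two estimates for
$\kappa(T_2^{-1},T_1^{-1})$.

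\subsection{Two estimates for the inverse pair}

\begin{proposition}\label{upper}
Every nondegenerate pair of signed relations satisfies
\[
 \kappa(T_2^{-1},T_1^{-1})+\nu(T_2,T_1)\le\kappa(T_1,T_2)+\delta(T_1,T_2).
\]
\end{proposition}

\begin{proof}
It may be assumed that $\delta=\delta(T_1,T_2)$ is finite. Let $\sL$ be a
finite-dimensional subspace with $G^{-1}[R'h]<F^{-1}[S'h]$ for all nontrivial
$h\in\sL$; cf.\ \eqref{eq2}. Then $G^{-1}[R'h]$ is a finite quadratic form on
$\sL$. Hence
\[
 \Phi(h,\xi)=2\RE(\xi,S'h)-F[\xi]-G^{-1}[R'h]
\]
is continuous on $\sL\times\sX_F$. As $\varepsilon\downarrow0$, the continuous
functions
\[
 h\mapsto((F+\varepsilon)^{-1}S'h,S'h)-G^{-1}[R'h]
\]
increase to a positive, possibly infinite, limit at every point of the unit
sphere of $\sL$. By compactness one of them is positive on the whole sphere. Fix
this $\varepsilon$ and put $\xi(h)=(F+\varepsilon)^{-1}S'h$. By \eqref{approx},
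$\Phi(h,\xi(h))>0$ for all nontrivial $h\in\sL$.

Let $\sL_0$ be the subspace of those $h\in\sL$ for which $\xi(h)$ lies in the
closure of $S\sD$ in $\sX_F$. Then $\dim\sL_0\ge\dim\sL-\delta$. Approximate
$\xi(h)$ by elements of $S\sD$ for $h$ in a basis of $\sL_0$, and extend
linearly. By continuity and compactness this yields a linear map
$U:\sL_0\to\sD$ with $\Phi(h,SUh)>0$ for all nontrivial $h\in\sL_0$.

Now consider $u=Uh+k$, where $h\in\sL_0$ and
$k\in\ker S=\ran P_2\cap\ker P_1$. If $h\ne0$, then $\Phi(h,Su)>0$, and
\eqref{pairing} and \eqref{young} give
\[
 F[Su]<2\RE(Su,S'h)-G^{-1}[R'h]=2\RE(Ru,R'h)-G^{-1}[R'h]\le G[Ru].
\]
If $h=0$ and $k\ne0$, then $F[Su]=0<G[Ru]$ by nondegeneracy. In both cases the
strict inequality forces $u\ne0$, so the map $\{h,k\}\mapsto u$ is injective.
Hence \eqref{eq1} shows that
\[
 \kappa(T_1,T_2)\ge\dim\sL_0+\dim\ker S\ge\dim\sL-\delta+\nu(T_2,T_1).
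\]
Taking the supremum over $\sL$ completes the proof.
\end{proof}

\begin{proposition}\label{defect}
If the inverse pair $(T_2^{-1},T_1^{-1})$ is regular, then
\[
 \delta(T_1,T_2)\le\kappa(T_2^{-1},T_1^{-1}).
\]
\end{proposition}

\begin{proof}
The operator $J=(F+1)^{-1}$ maps $\sX$ continuously into $\sX_F$. For
$\xi\in\sX_F$ and $\eta\in\sX$ it satisfies
\begin{equation}\label{J}
 (\xi,J\eta)_F=(\xi,\eta),\qquad \|J\eta\|_F^2=(J\eta,\eta)\le F^{-1}[\eta].
\end{equation}
Define $W:\sH\to\sX_F\times\sY$ by $Wh=\{JS'h,R'h\}$. Let $\{\xi,\eta\}$ be
orthogonal to $\ran W$, and write $\xi=\{x_2,y_1\}$ and $\eta=\{x_1,y_2\}$. Then
\eqref{J} gives $x_2-y_1+x_1-y_2=0$. The vector $u=x_2-y_2=y_1-x_1$ satisfies
$Su=\xi$, and so $\xi\in S\sD$.

It follows that $\{\phi,0\}\in\clos\ran W$ whenever $\phi\in\sX_F$ is orthogonal
to $S\sD$ in $\sX_F$. Thus there are $h_n\in\sH$ with $JS'h_n\to\phi$ in $\sX_F$
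and $Rh_n\to0$. Apply Lemma~\ref{corr}~(ii) to the inverse pair, with $\xi=0$
and $v=h_n$. After changing $h_n$ by a null sequence in $\sH$ one obtains
\begin{equation}\label{hn}
 JS'h_n\to\phi\ \text{ in }\sX_F,\qquad G^{-1}[R'h_n]\to0 .
\end{equation}

Let $\sL$ be a finite-dimensional subspace of $\sX_F\ominus S\sD$. Choose such
sequences for a basis of $\sL$ and extend linearly. This gives linear maps
$\phi\mapsto h_n(\phi)$ for which \eqref{hn} holds uniformly on the unit sphere
of $\sL$. By \eqref{J}, for large $n$ and all nontrivial $\phi\in\sL$,
\[
 G^{-1}[R'h_n(\phi)]<\|JS'h_n(\phi)\|_F^2\le F^{-1}[S'h_n(\phi)].
\]
In particular $h_n(\cdot)$ is injective, and \eqref{eq2} yields
$\dim\sL\le\kappa(T_2^{-1},T_1^{-1})$.
\end{proof}

\subsection{First main antitonicity theorem}
The next theorem applies, in particular, to any two selfadjoint relations with
$H_1\preceq H_2$.

\begin{theorem}\label{main1}
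Let $(T_1,T_2)$ be a nondegenerate pair of signed relations with
$T_1\preceq T_2$. Then
\[
 \nu(T_1,T_2)\le\kappa(T_2^{-1},T_1^{-1})\le\delta(T_1,T_2).
\]
If $(T_1,T_2)$ is regular, then all three numbers coincide. If the inverse pair
is regular, then the last two numbers coincide.
\end{theorem}

\begin{proof}
The two inequalities follow from Lemma~\ref{lower} and Proposition~\ref{upper}.
The statements on equality follow from Lemma~\ref{corr}~(iii) and
Proposition~\ref{defect}, respectively.
\end{proof}

The following corollary contains Theorem~\ref{intro1}. By Lemma~\ref{bdd} it
also covers nonnegative bounded perturbations of arbitrary selfadjoint operators.

\begin{corollary}\label{trans}
Let $(H_1,H_2)$ be a transversal pair of selfadjoint relations with
$H_1\preceq H_2$. Then both identities in Theorem~\ref{intro1} hold.
\end{corollary}

\begin{proof}
The pairs $(H_1,H_2)$ and $(\wt H_1,\wt H_2)$ are nondegenerate and transversal.
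Apply Theorem~\ref{main1} to each of them and use \eqref{tilde}.
\end{proof}

If $H_2^{-1}$ is bounded from below, then the inverse pair is transversal. So
Theorem~\ref{main1} determines $\kappa(H_2^{-1},H_1^{-1})$ as soon as $H_1$ or
$H_2^{-1}$ is bounded from below. When neither the pair nor its inverse pair is
regular, only the two bounds are asserted.

Theorem~\ref{old} is recovered in a quantitative form and without the closed
range condition.

\begin{corollary}
Let $H_1\le H_2$ be selfadjoint relations which are bounded from below.
\begin{itemize}
\item[(i)] If $\sfi_2^-<\infty$, then
$\kappa(H_2^{-1},H_1^{-1})=\sfi_1^--\sfi_2^-$.
\item[(ii)] If $\sfi_2^-+\sfi_2^0<\infty$, then
$\kappa(-H_1^{-1},-H_2^{-1})=(\sfi_1^-+\sfi_1^0)-(\sfi_2^-+\sfi_2^0)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{lower} the map $P_1:\ran P_2\to\ran P_1$ is injective. The
orthogonal complement of its range is $\ran P_1\cap\ker P_2$. Hence (i) follows
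from Theorem~\ref{intro1}. For (ii) replace $P_j$ by $\wt P_j$.
\end{proof}

\subsection{An inertia formula}
The following result contains Theorem~\ref{intro3}.

\begin{theorem}\label{inertia}
Let $(T_1,T_2)$ be a nondegenerate regular pair of signed relations. Then
\[
 \kappa(T_2^{-1},T_1^{-1})+\nu(T_2,T_1)\le\kappa(T_1,T_2)+\nu(T_1,T_2),
\]
with equality if the inverse pair is also regular.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{upper} with Lemma~\ref{corr}~(iii). The same inequality
for the inverse pair is the reverse inequality.
\end{proof}

If $H_1$ and $H_2$ are bounded from below and $x$ lies below both spectra, then
Theorem~\ref{inertia} applies to $H_j-x$ with vanishing projections. It shows
that $\kappa(H_1,H_2)$ is the negative inertia of the bounded operator
$(H_1-x)^{-1}-(H_2-x)^{-1}$.

\subsection{Second main antitonicity theorem}
Theorem~\ref{intro2} is the case $T_j=H_j$ of the next result.

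\begin{theorem}\label{main2}
Let $(T_1,T_2)$ be a nondegenerate pair of signed relations. Then any two of the
following statements imply the third:
\begin{itemize}
\item[(a)] $T_1\preceq T_2$ and $(T_1,T_2)$ is regular;
\item[(b)] $T_2^{-1}\preceq T_1^{-1}$ and $(T_2^{-1},T_1^{-1})$ is regular;
\item[(c)] $\|P_1-P_2\|<1$.
\end{itemize}
\end{theorem}

\begin{proof}
If (c) holds, then both pairs are regular and $\nu(T_1,T_2)=\nu(T_2,T_1)=0$.
Theorem~\ref{inertia} gives $\kappa(T_2^{-1},T_1^{-1})=\kappa(T_1,T_2)$, so (a)
and (b) are equivalent.

Now assume (a) and (b). Lemma~\ref{lower} gives $\nu(T_1,T_2)=0$, that is,
$\sM=\sH$. Suppose that $R$ is not bounded below, so that $Rh_n\to0$ for some
unit vectors $h_n$. Apply Lemma~\ref{corr}~(ii) to the inverse pair, with
$\xi=0$. After changing $h_n$ by a null sequence one has
\[
 \|h_n\|\to1,\qquad Q_1h_n\to0,\qquad P_2h_n\to0,\qquad G^{-1}[R'h_n]\to0 .
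\]
By (b) and \eqref{eq2},
\[
 A_2^{-1}[Q_2h_n]+A_1^{-1}[P_1h_n]=F^{-1}[S'h_n]\le G^{-1}[R'h_n]\to0 .
\]
Decompose $h_n=w_n'+w_n''$ as in Lemma~\ref{corr}~(i). Then
\[
 \|h_n\|^2=(Q_2w_n',Q_2h_n)+(P_1w_n'',P_1h_n)+(w_n',P_2h_n)+(w_n'',Q_1h_n).
\]
The first two terms tend to $0$ by \eqref{cs}. The last two tend to $0$ because
$w_n'$ and $w_n''$ are bounded. This contradiction shows that $R$ is bounded
below. Interchanging the pair and its inverse pair shows that $S$ is bounded
below. Since
\[
 R^*R=I-(P_1-P_2)\quad\text{and}\quad S^*S=I+(P_1-P_2),
\]
statement (c) follows.
\end{proof}

The next corollary involves only the usual ordering.

\begin{corollary}\label{gap}
Let $H_1\le H_2$ be selfadjoint relations such that $H_1$, $H_2$, and $H_2^{-1}$
are bounded from below. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $H_1^{-1}$ is bounded from below and $H_2^{-1}\le H_1^{-1}$;
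\item[(ii)] $\ran P_1\cap\ker P_2=\{0\}$;
\item[(iii)] $\|P_1-P_2\|<1$.
\end{itemize}
The same holds with $H_2^{-1}$, $H_1^{-1}$, $P_j$ replaced throughout by
$-H_1^{-1}$, $-H_2^{-1}$, $\wt P_j$, respectively.
\end{corollary}

\begin{proof}
If $H_2^{-1}\preceq H_1^{-1}$, then every lower bound of $H_2^{-1}$ is a lower
bound of $H_1^{-1}$. So (i) is equivalent to $H_2^{-1}\preceq H_1^{-1}$. The
pair $(H_1,H_2)$ and its inverse pair are transversal, and
Theorems~\ref{main1} and~\ref{main2} apply. For the last statement use
$(\wt H_1,\wt H_2)$ and \eqref{tilde}.
\end{proof}

\subsection{Antitonicity for Moore-Penrose inverses}\label{secmp}
The Moore-Penrose inverse of a selfadjoint operator $H$ is
$H^\dagger=\varphi(H)$, where $\varphi(s)=1/s$ for $s\ne0$ and $\varphi(0)=0$.
For selfadjoint operators $H_1,H_2$ put
\[
 \sN=\ker H_1\cap\ker H_2,\qquad
 \sK=\ran E_1((-\infty,0])\cap\ran E_2([0,\infty)),
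\]
so that $\sN\subset\sK$.

\begin{theorem}\label{mp}
Let $(H_1,H_2)$ be a transversal pair of selfadjoint operators with
$H_1\preceq H_2$; for instance, let $H_1\le H_2$ be bounded from below. Then
\[
 \kappa(H_2^\dagger,H_1^\dagger)=\dim(\sK\ominus\sN).
\]
In particular, $H_2^\dagger\preceq H_1^\dagger$ if and only if $\sK=\sN$.
\end{theorem}

\begin{proof}
The subspace $\sN$ reduces both operators, and $(H_j)_\pm[h]$ and
$(H_j^\dagger)_\pm[h]$ depend only on the component of $h$ in $\sN^\perp$. So it
may be assumed that $\sN=\{0\}$. For nontrivial $h\in\sK$ one has
$H_1^\dagger[h]\le0\le H_2^\dagger[h]$, and the two terms do not both vanish.
Hence $\kappa(H_2^\dagger,H_1^\dagger)\ge\dim\sK$.

For the reverse inequality take $T_1=\wt H_1$ and $T_2=H_2$. Theorem~\ref{main1}
gives $\kappa(T_2^{-1},T_1^{-1})=\dim\sK$. Moreover,
\begin{alignat*}{2}
 (H_1^\dagger)_+&=(T_1^{-1})_+,&\qquad (H_1^\dagger)_-&\le(T_1^{-1})_-,\\
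 (H_2^\dagger)_-&=(T_2^{-1})_-,&\qquad (H_2^\dagger)_+&\le(T_2^{-1})_+ .
\end{alignat*}
Therefore $H_1^\dagger[h]<H_2^\dagger[h]$ implies $T_1^{-1}[h]<T_2^{-1}[h]$, and
so $\kappa(H_2^\dagger,H_1^\dagger)\le\dim\sK$.
\end{proof}

\begin{corollary}\label{mp2}
Let $H_1\le H_2$ be selfadjoint operators which are bounded from below, and
assume that $(-\varepsilon,0)\subset\rho(H_2)$ for some $\varepsilon>0$. Then
$H_2^\dagger\preceq H_1^\dagger$ if and only if
\begin{equation}\label{mpc}
 \ker H_1=\ker H_2\quad\text{and}\quad\|P_1-P_2\|<1 .
\end{equation}
\end{corollary}

\begin{proof}
$(\Leftarrow)$ It follows from \eqref{mpc} that
$\sK\ominus\sN\subset\ran P_1\cap\ker P_2=\{0\}$. Now apply Theorem~\ref{mp}.

$(\Rightarrow)$ Again it may be assumed that $\sN=\{0\}$, so that $\sK=\{0\}$.
The pair $(\wt H_1,H_2)$ is transversal, and so is its inverse pair, because of
the spectral gap. Theorems~\ref{main1} and~\ref{main2} give
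$\|\wt P_1-P_2\|<1$. Thus every $k\in\sH$ can be written as $k=x+y$ with
$x\in\ker\wt P_1$ and $y\in\ran P_2$. Lemma~\ref{lower} shows that
\[
 \ran P_2\cap\ker P_1=\ran\wt P_2\cap\ker\wt P_1=\{0\}.
\]
If $k\in\ker H_1$, then $y=k-x$ lies in the first intersection, so
$k=x\perp\ker H_1$ and $k=0$. If $k\in\ker H_2$, then $x=k-y$ lies in the second
intersection, so $k=y\perp\ker H_2$ and $k=0$. Hence both kernels are trivial
and $\wt P_1=P_1$.
\end{proof}

Corollary~\ref{mp2} extends \cite[Theorem~3.8]{BHSW}. For bounded selfadjoint
operators with closed ranges it can also be applied to the pair
$(H_2^\dagger,H_1^\dagger)$. Hence any two of the statements $H_1\le H_2$,
$H_2^\dagger\le H_1^\dagger$, and \eqref{mpc} imply the third. No orthogonality
conditions are needed here. In particular, the two inequalities always force
$\ran H_1=\ran H_2$, which is proved in \cite[Section~4]{FG} under additional
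inclusions between kernels.

\section{Limits of antitonicity for non-semibounded operators}

Let $\sH=L^2(0,2\pi)$ and let $K_\theta=-i\,d/dx$ with the boundary condition
$f(2\pi)=e^{2\pi i\theta}f(0)$. This selfadjoint operator has the eigenvalues
$n+\theta$ with eigenfunctions $e^{i(n+\theta)x}$, $n\in\mathbb Z$. For
$0<\theta<1$ the operator $B_\theta=-K_\theta^{-1}$ is compact and injective, and
\[
 (K_\theta^{-1}g)(x)=i\int_0^xg(t)\,dt+\frac{\cot\pi\theta-i}{2}\int_0^{2\pi}g(t)\,dt .
\]
Therefore
\begin{equation}\label{rank1}
 B_\tau-B_\theta=\tfrac12(\cot\pi\theta-\cot\pi\tau)\,(\,\cdot\,,1)\,1\ge0,
 \qquad 0<\theta<\tau<1 .
\end{equation}
The next lemma is a standard computation of the kernel of a Toeplitz operator.

\begin{lemma}\label{toep}
Let $0<\theta<\tau<1$. Then $\nu(B_\theta,B_\tau)=0$ if $\tau-\theta\le1/2$, and
$\nu(B_\theta,B_\tau)=1$ if $\tau-\theta>1/2$.
\end{lemma}

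\begin{proof}
Put $z=e^{ix}$ and $\beta=1-(\tau-\theta)$, and let $\mathsf H^2$ be the Hardy
space. The negative spectral subspace of $B_\theta$ consists of the functions
$e^{i\theta x}f$ with $f\in\mathsf H^2$. The positive spectral subspace of
$B_\tau$ consists of the functions $e^{i\tau x}\bar z\bar g$ with
$g\in\mathsf H^2$. Their intersection is thus described by the equation
$f=e^{-i\beta x}\bar g$. The bounded analytic function $\omega=(1-z)^\beta$
satisfies $\omega/\bar\omega=e^{i\beta(x-\pi)}$, so the equation reads
\[
 f\omega=e^{-i\beta\pi}\,\overline{g\omega}.
\]
A function which belongs to $\mathsf H^2$ together with its complex conjugate is
constant. Hence the solutions $f$ are the multiples of $1/\omega$ which lie in
$\mathsf H^2$. Finally, $1/\omega\in\mathsf H^2$ if and only if $\beta<1/2$.
\end{proof}

\begin{proposition}\label{nogo}
Let $\sqsubseteq$ be any binary relation between selfadjoint operators in $\sH$
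which coincides with $\le$ for bounded operators.
\begin{itemize}
\item[(i)] Assume that for all compact injective $H_1\le H_2$ one has
$H_2^{-1}\sqsubseteq H_1^{-1}$ if and only if $\nu(H_1,H_2)=0$. Then
$\sqsubseteq$ is not transitive.
\item[(ii)] Assume that $\sqsubseteq$ is invariant under simultaneous real
shifts and simultaneous unitary equivalence. Then there are injective
selfadjoint operators $H_1\sqsubseteq H_2$ with $\nu(H_1,H_2)=0$ for which
$H_2^{-1}\sqsubseteq H_1^{-1}$ fails.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{rank1} and Lemma~\ref{toep},
$B_{7/8}^{-1}\sqsubseteq B_{1/2}^{-1}$ and $B_{1/2}^{-1}\sqsubseteq B_{1/8}^{-1}$
hold, but $B_{7/8}^{-1}\sqsubseteq B_{1/8}^{-1}$ does not.

(ii) Suppose that no such operators exist. Since $B_{1/4}\le B_{3/4}$ and
$\nu(B_{1/4},B_{3/4})=0$, it follows that $-K_{3/4}\sqsubseteq-K_{1/4}$.
Multiplication by $e^{ix/2}$ transforms $K_\theta$ into $K_{\theta+1/2}-1/2$,
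and $K_{5/4}=K_{1/4}$. The invariance properties therefore give
\begin{equation}\label{swap}
 -K_{1/4}\sqsubseteq-K_{3/4}.
\end{equation}
The operators $-K_\theta$ and $B_\theta$ have the same negative spectral
subspace, so $\nu(-K_{1/4},-K_{3/4})=0$. Inverting \eqref{swap} now yields
$B_{3/4}\le B_{1/4}$, which contradicts \eqref{rank1}.
\end{proof}

For the relation $\preceq$ the first step in the proof of (ii) is justified by
Theorem~\ref{intro1}, so \eqref{swap} does hold. Thus $H_1=-K_{1/4}$ and
$H_2=-K_{3/4}$ satisfy
\[
 H_1\preceq H_2,\qquad \nu(H_1,H_2)=\nu(H_2,H_1)=0,\qquad
 \kappa(H_2^{-1},H_1^{-1})=1,
\]
where $\nu(H_2,H_1)=0$ follows from Lemma~\ref{lower}. The inverses are bounded,
so the inverse pair is regular and $\delta(H_1,H_2)=1$. Consequently, regularity
of $(H_1,H_2)$ cannot be omitted from Theorem~\ref{main1}, and regularity of
only one of the two pairs does not suffice in Theorem~\ref{intro3}. Since
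$(H_1,H_2)$ is not regular, $\|P_1-P_2\|=1$. The compact operators
$B_{1/4}\le B_{3/4}$ have the same projections $P_1,P_2$ and satisfy
$B_{3/4}^{-1}\preceq B_{1/4}^{-1}$. Hence, in the absence of a spectral gap, the
intersection criterion in Theorem~\ref{intro1} cannot be replaced by the
condition $\|P_1-P_2\|<1$.

\begin{thebibliography}{99}

\bibitem{ASS} J.~Avron, R.~Seiler, and B.~Simon,
\textit{The index of a pair of projections},
J. Funct. Anal. 120 (1994), 220--237.

\bibitem{AI} T.Ya.~Azizov and I.S.~Iokhvidov,
\textit{Linear operators in spaces with an indefinite metric},
Wiley, Chichester, 1989.

\bibitem{BH} D.~Baidiuk and S.~Hassi,
\textit{Completion, extension, factorization, and lifting of operators with a
negative index}, arXiv:1403.5133.

\bibitem{BNS} J.K.~Baksalary, K.~Nordstr\"om, and G.P.H.~Styan,
\textit{L\"owner-ordering antitonicity of generalized inverses of Hermitian
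matrices}, Linear Algebra Appl. 127 (1990), 171--182.

\bibitem{BHSW} J.~Behrndt, S.~Hassi, H.S.V.~de~Snoo, and H.L.~Wietsma,
\textit{Antitonicity of the inverse for selfadjoint matrices, operators, and
relations}, Proc. Amer. Math. Soc. 142 (2014), 2783--2796; arXiv:1403.5704.

\bibitem{BCLS} G.~Berkolaiko, G.~Cox, Y.~Latushkin, and S.~Sukhtaiev,
\textit{The calculus of Duistermaat's triple index}, arXiv:2412.20825.

\bibitem{DK} C.~Davis and W.M.~Kahan,
\textit{The rotation of eigenvectors by a perturbation. III},
SIAM J. Numer. Anal. 7 (1970), 1--46.

\bibitem{FG} G.~Fongi and M.C.~Gonzalez,
\textit{Antitonicity property of the Moore-Penrose inverse for selfadjoint
operators}, arXiv:2609.10757.

\bibitem{HN} S.~Hassi and K.~Nordstr\"om,
\textit{Antitonicity of the inverse and $J$-contractivity},
Oper. Theory Adv. Appl. 61 (1993), 149--161.

\bibitem{H} E.~Heinz,
\textit{Beitr\"age zur St\"orungstheorie der Spektralzerlegung},
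Math. Ann. 123 (1951), 415--438.

\bibitem{P} A.~Pushnitski,
\textit{The Birman-Schwinger principle on the essential spectrum},
J. Funct. Anal. 261 (2011), 2053--2081; arXiv:0911.2134.

\bibitem{S} Yu.L.~Shmul'yan,
\textit{A question regarding inequalities between Hermitian operators},
Math. Notes 49 (1991), 423--425.

\end{thebibliography}

\end{document}
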